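\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}
\newcommand\g{\mathfrak{g}}
\newcommand\bn{\mathbf{n}}
\newcommand\be{\mathbf{e}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\eps{\varepsilon}
\newcommand\st{\operatorname{st}}
\newcommand\poly{\operatorname{poly}}

\begin{document}
\title[Linear patterns in uniform sets]{An exact criterion for linear patterns in Gowers-uniform sets, and its Ramsey version}
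\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The true complexity of a system of linear forms is the degree of Gowers uniformity that forces a dense set to contain the expected number of copies of the system. We determine, for every system, the degree that forces a dense set to contain a copy at all. The answer is a finite criterion which combines Rado's columns condition with the linear relations among powers of the forms. When it holds, every dense uniform set contains a positive proportion of all copies. When it fails, an explicit uniform set of positive density contains none.

We also show that a system appears monochromatically in every finite colouring of every dense $U^{s+1}$-uniform set if and only if it is partition regular and, for each $j>s$, every relation among the $j$th powers of its forms has coefficient sum zero. This interpolates between the theorems of Szemer\'edi and Rado.
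\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Szemer\'edi's theorem \cite{sz} finds translation-invariant linear patterns in arbitrary dense sets of integers. Other patterns, such as $x,y,x+y$, can be avoided by dense sets, and the usual remedy is to assume that the set is uniform in the sense of Gowers. This paper determines how much uniformity is needed.

A \emph{system} $\Psi=(\psi_1,\dots,\psi_t)$ will be a list of distinct non-zero linear forms $\psi_i:\Z^D\to\Z$. A \emph{copy} of $\Psi$ in a set $A$ is an $\bn\in\Z^D$ such that all the $\psi_i(\bn)$ lie in $A$. Write $I_N:=\{-N,\dots,N\}$. We call $A\subseteq\Z$ \emph{$U^{s+1}$-uniform of density $\alpha$} if
\[ \|1_A-\alpha\|_{U^{s+1}(I_N)}\to0\qquad(N\to\infty).\]
When $s=1$ we also say \emph{Fourier uniform}. Our terminology for Gowers norms on intervals, filtered nilmanifolds and polynomial sequences follows Green and Tao \cite{gt-reg}. In particular
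\[ \Psi^{[j]}:=\operatorname{span}_\R\{(\psi_1(\bn)^j,\dots,\psi_t(\bn)^j):\bn\in\Z^D\}\leq\R^t.\]

The counting problem for uniform sets is well understood. Gowers and Wolf \cite{gw} conjectured that all $U^{s+1}$-uniform sets contain the random number of copies of $\Psi$ precisely when $\Psi^{[s+1]}=\R^t$. The least such $s$ is the \emph{true complexity} of $\Psi$. Green and Tao \cite{gt-reg} proved the conjecture for systems with the flag property, using their arithmetic regularity and counting lemmas. Altman \cite{alt1} removed that hypothesis, and Manners \cite{man} obtained polynomial bounds.

True complexity does not govern the \emph{existence} of copies. Progressions of length $k$ have true complexity $k-2$, yet they occur in dense sets with no uniformity whatsoever. So there are two known reasons for a pattern to be unavoidable: independence of powers, and translation invariance. We shall see that they are the extreme cases of a single mechanism, and that there are no others.\vspace{11pt}

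\textsc{The criterion.} Two definitions are needed. We write $1_B\in\R^t$ for the indicator vector of $B\subseteq[t]$.

\begin{definition}[Balanced sets]
A set $B\subseteq[t]$ is \emph{$s$-balanced} if $1_B\in\Psi^{[j]}$ for all $j>s$. Equivalently, every identity $\sum_iw_i\psi_i^j=0$ with $j>s$ has $\sum_{i\in B}w_i=0$.
\end{definition}

\begin{definition}[Leading vectors]
A vector $\lambda\in(\Q\setminus\{0\})^t$ is a \emph{leading vector} of $\Psi$ if there is a basis $\be_1,\dots,\be_D$ of $\Q^D$ such that, for each $i$, the first non-zero term of $\psi_i(\be_1),\dots,\psi_i(\be_D)$ is $\lambda_i$. Its \emph{level sets} are the non-empty sets $\{i:\lambda_i=c\}$.
\end{definition}

Rado's columns condition, which characterises partition regularity \cite{rado}, says exactly that $(1,\dots,1)$ is a leading vector.

\begin{theorem}[Patterns in uniform sets]\label{density}
Let $s\geq1$. Every $U^{s+1}$-uniform set of positive density contains a copy of $\Psi$ if and only if $\Psi$ has a leading vector all of whose level sets are $s$-balanced.
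\end{theorem}

\begin{theorem}[Ramsey version]\label{ramsey}
Let $s\geq1$. Every finite colouring of every $U^{s+1}$-uniform set of positive density has a monochromatic copy of $\Psi$ if and only if $\Psi$ satisfies the columns condition and $(1,\dots,1)\in\Psi^{[j]}$ for all $j>s$.
\end{theorem}

\emph{Remark.} If one formally puts $s=0$, both conditions become translation invariance, which is the hypothesis of Szemer\'edi's theorem. Once $s$ reaches the true complexity, every set is $s$-balanced and the condition in Theorem \ref{ramsey} becomes Rado's.

We prove both results in a common form, with a count. Let $\cQ$ be a partition of $[t]$. A copy $\bn$ in a coloured set is \emph{$\cQ$-monochromatic} if the colour of $\psi_i(\bn)$ depends only on the class of $\cQ$ containing $i$.

\begin{theorem}[Main theorem]\label{main}
Let $\Psi$ be a system, let $\cQ$ be a partition of $[t]$, and let $s\geq1$. The following are equivalent.
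\begin{enumerate}
\item[(i)] For every $\alpha>0$ and $r\geq1$ there is $c>0$ with this property. If $N\geq1/c$ and $A\subseteq I_N$ satisfies $\|1_A-\alpha\|_{U^{s+1}(I_N)}\leq c$, then every $r$-colouring of $A$ has at least $cN^D$ $\cQ$-monochromatic copies $\bn\in I_N^D$.
\item[(ii)] Every finite colouring of every $U^{s+1}$-uniform subset of $\Z$ of positive density has a $\cQ$-monochromatic copy of $\Psi$.
\item[(iii)] Some leading vector of $\Psi$ is constant on each class of $\cQ$ and has $s$-balanced level sets.
\end{enumerate}
\end{theorem}

\emph{Remarks.} Theorem \ref{density} is the case in which $\cQ$ consists of singletons, and Theorem \ref{ramsey} is the case $\cQ=\{[t]\}$. No flag property is assumed. The same criterion holds in cyclic groups of prime order; see \S\ref{cyclic-sec}.

If $\psi_i=a\psi_{i'}$ with $a\neq1$, then $\lambda_i\neq\lambda_{i'}$ for every leading vector, and the level set containing $i$ is not balanced. Thus (iii) forces the forms to be pairwise linearly independent. For such forms $\Psi^{[j]}=\R^t$ when $j\geq t-1$. Moreover the leading vectors are described by finitely many linear systems, namely \eqref{lead-sys} below. Hence (iii) can be decided by linear algebra.

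The theorem is qualitative: we obtain no bound for $c$. The proof uses the multidimensional Szemer\'edi theorem, so it is not a new proof of Szemer\'edi's theorem.\vspace{11pt}

\textsc{Applications.} The following three systems all have true complexity $2$, so the counting theory does not distinguish them.

\emph{The system $x+y,\ x-y,\ 2x+y,\ 2x-y$} occurs in every dense Fourier uniform set. Up to scaling, its only relation of degree greater than one is
\[ 2(x+y)^2-2(x-y)^2-(2x+y)^2+(2x-y)^2=0,\]
and $(1,1,2,2)$ is a leading vector.

\emph{The system $x,\ y,\ x+y,\ x-y$} is avoided by some dense Fourier uniform set. The coefficients $2,2,-1,-1$ of its quadratic relation do not sum to zero.

\emph{The system $x,\ x+y,\ x+2y,\ -x-3y$} is also avoided by such a set, although its squares satisfy the same relation as those of a progression. Here (iii) requires $\lambda_1=\lambda_4$ and $\lambda_2=\lambda_3$. The second equation forces $\Psi(\be_1)$ to be proportional to $(1,1,1,-1)$, $(-1,0,1,-2)$ or $(-2,-1,0,-1)$, and each violates the first.

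The gap between existence and counting is unbounded, even without translation invariance. Suppose that $\Psi$ satisfies the condition of Theorem \ref{density} or Theorem \ref{ramsey}. Then so does the system
\[ \big(\psi_i(\bn)+ad\big)_{i\in[t],\ 0\leq a<k}\]
in the variables $\bn,d$, with the same $s$. Indeed one may put $d=0$ in any identity, and take the $d$-direction as the last basis vector. The new system has true complexity at least $k-2$. For instance, \emph{any finite colouring of a dense Fourier uniform set has a colour class containing three $k$-term progressions with the same difference, whose first terms are $x$, $y$ and $x+y$.}

Finally, it is not enough to test the degree $j=s+1$. Consider the nine forms $y$, $z$, $y+z$, $x\pm y$, $x\pm z$, $x\pm(y+z)$. They satisfy the columns condition. Also $(1,\dots,1)\in\Psi^{[2]}$, because the coefficients $a,b$ of $y,z$ always satisfy $a^2-ab+b^2=1$. But the identity $(x+v)^3-(x-v)^3=6x^2v+2v^3$, used for $v=y,z,y+z$, gives a cubic relation with non-zero coefficient sum. So the system is avoided by a dense $U^3$-uniform set.\vspace{11pt}

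\textsc{The method.} Necessity is proved in \S\ref{nec-sec} by a construction which uses only a digit colouring and ordinary polynomial phases.

For sufficiency, the difficulty is the small $L^2$ error in the arithmetic regularity lemma. The copies that one can locate in the structured part lie in a tiny region, typically with some forms close to the origin, and the error might occupy all of that region. For progressions this is overcome in \cite[\S6]{gt-reg} by spreading the copies evenly over $[N]$, which relies on translation invariance.

We argue instead by symmetry. In \S\ref{reg-sec} we model a limit of uniform sets on an inverse limit of free nilmanifolds, where there is no error term. In \S\ref{count-sec} we prove a counting lemma on this space. We then construct a random transformation which averages out all structure of degree greater than $s$, and which can be applied to the forms of any $s$-balanced set without changing the count. A uniform set with no copies thereby yields a separable family of functions, still without copies, which covers almost every integer with the same positive weight. In \S\ref{frac-sec} we prove a fractional form of Rado's theorem showing that no such family exists. These steps are combined in \S\ref{suff-sec}. The results quoted from the literature are stated in Appendix \ref{app}.\vspace{11pt}

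\textsc{Relation to previous work.} The counting form of Rado's theorem is due to Frankl, Graham and R\"odl \cite{fgr}. Fish \cite{fish} classified the linear systems solvable in all weakly mixing sets, a class defined by a different kind of randomness. For infinite sumset patterns and local uniformity seminorms, the dependence on the degree of uniformity was raised by Kra, Moreira, Richter and Robertson \cite{kmrr} and studied by Radi\'c \cite{radic} and by Hern\'andez and Radi\'c \cite{hr}. We know of no earlier classification of the finite systems forced by a given Gowers norm. A hypergraph counterpart is the description of the $3$-graphs of vanishing uniform Tur\'an density by Reiher, R\"odl and Schacht \cite{rrs}.

Several ingredients have precedents. Shifting a polynomial phase according to a colouring, so as to build a uniform set with few patterns, is an idea of Gowers \cite{gowers} and of Deng, Tidor and Zhao \cite{dtz}. Proposition \ref{count} is the case of a free Lie algebra in the circle of ideas behind Altman's non-flag counting lemma \cite{alt2}. Free nilmanifolds and ultralimits are used in \cite{gtz}, and inverse limits as models of ultraproducts in the work of Candela and Szegedy \cite{cs}. The configurations in \S\ref{frac-sec} are variants of Deuber's $(m,p,c)$-sets \cite{deuber}, and combining recurrence with a pigeonhole argument on intersections is in the spirit of Bergelson \cite{berg}.

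\section{Proof of necessity}\label{nec-sec}

Clearly (i) implies (ii) in Theorem \ref{main}. Here we show that (ii) implies (iii). For a prime $p$ and an integer $n\neq0$, let $\chi_p(n)\in[p-1]$ be the residue of $n/p^{v_p(n)}$ modulo $p$. The next lemma adapts Rado's argument to copies with several colours.

\begin{lemma}[Colour patterns come from leading vectors]\label{digit}
Let $p$ be sufficiently large in terms of $\Psi$. Suppose that $\be\in\Q^D$ and that all the $\psi_i(\be)$ are non-zero integers. Then there is a leading vector $\lambda$ such that $\lambda_i$ depends only on $\chi_p(\psi_i(\be))$.
\end{lemma}

\begin{proof}
Given a partition $\cP$ and an ordered partition $(S_1,\dots,S_h)$ of $[t]$, consider the following equations in unknown vectors $\be_1,\dots,\be_h$ and scalars $(c_B)_{B\in\cP}$:
\begin{equation}\label{lead-sys}
\psi_i(\be_\ell)-c_B=0\quad(i\in S_\ell\cap B),\qquad \psi_i(\be_\ell)=0\quad(i\in S_{\ell'},\ \ell'>\ell).
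\end{equation}
In a rational solution with all $c_B\neq0$, the vectors $\be_\ell$ are independent. Extending them to a basis gives a leading vector equal to $c_B$ on $B$.

If there is no such solution, then some $c_B$ vanishes on the whole solution space. So $qc_B$ is an integer combination of the left-hand sides of \eqref{lead-sys}, for some positive integer $q$. There are finitely many systems \eqref{lead-sys}, and we take $p$ larger than all the resulting $q$.

Now let $\cP$ be the partition given by the colours $\chi_p(\psi_i(\be))$, and let $c_B$ be the colour of $B$. Let $v_1<\dots<v_h$ be the valuations of the $\psi_i(\be)$, let $S_\ell$ be the set of indices with valuation $v_\ell$, and put $\be_\ell:=p^{-v_\ell}\be$. Every left-hand side in \eqref{lead-sys} is then an integer divisible by $p$, whereas no $qc_B$ is. Hence this system has a rational solution with all $c_B\neq0$.
\end{proof}

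For each set $B$ which is not $s$-balanced, fix an identity $\sum_iw_i\psi_i^j=0$ with $j>s$, $w\in\Z^t$ and $\sum_{i\in B}w_i\neq0$. Let $J$ be a finite non-empty set of integers greater than $s$ containing all the degrees used, and let $W\geq1$ bound all the sums $\sum_i|w_i|$. Put $\kappa:=1/(4W)$ and $\rho:=\kappa/(2W)$.

Take $p$ as in Lemma \ref{digit}. Choose reals $\theta_{j,a}$, for $j\in J$ and $a\in[p-1]$, which together with $1$ are independent over $\Q$. Define
\begin{equation}\label{the-set}
A:=\big\{n\neq0:\ \|\theta_{j,a}n^j-\kappa1_{\chi_p(n)=a}\|_{\R/\Z}\leq\rho\ \text{ for all }j,a\big\}.
\end{equation}

\begin{lemma}\label{is-uniform}
The set $A$ is $U^{s+1}$-uniform of density $\alpha:=(2\rho)^{|J|(p-1)}$.
\end{lemma}

\begin{proof}
Put $\vartheta(n):=(\theta_{j,a}n^j)_{j,a}$, regarded as a point of a torus. For $n\neq0$,
\[ 1_A(n)-\alpha=\sum_a1_{\chi_p(n)=a}\,\big(1_{R_a}-\alpha\big)(\vartheta(n)),\]
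where each $R_a$ is a box of measure $\alpha$. A bounded function which is small in $L^1(I_N)$ is small in $U^{s+1}(I_N)$, so we may make two approximations. First, $1_{\chi_p=a}$ agrees with a periodic function away from the multiples of a large power of $p$. Second, $\vartheta$ is equidistributed by Weyl's theorem, so $1_{R_a}-\alpha$ may be replaced by a Fej\'er mean, which has no constant term.

This leaves a finite combination of phases $e^{2\pi iq(n)}$, where $q$ has degree greater than $s$ and irrational leading coefficient. The $(s+1)$-fold difference of $q$ is a polynomial in $n,h_1,\dots,h_{s+1}$ with an irrational non-constant coefficient. By Weyl's theorem in several variables, the $U^{s+1}(I_N)$ norm of the phase tends to zero.
\end{proof}

Let $\bn$ be any copy of $\Psi$ in $A$. We claim that each set $B=\{i:\chi_p(\psi_i(\bn))=a\}$ is $s$-balanced. If not, take the identity fixed for $B$. Multiply the conditions \eqref{the-set} for the pair $j,a$ by the $w_i$ and add them, to get
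\[ \Big\|\kappa\sum_{i\in B}w_i\Big\|_{\R/\Z}\leq W\rho=\kappa/2.\]
This is impossible, since $\kappa\leq|\kappa\sum_{i\in B}w_i|\leq1/4$.

If (ii) holds, then $A$, coloured by $\chi_p$, has a $\cQ$-monochromatic copy. Lemma \ref{digit} provides a leading vector whose level sets are unions of the disjoint balanced sets $B$ above. This vector satisfies (iii).

\section{A regularity lemma on the free nilmanifold}\label{reg-sec}

Until the end of \S\ref{suff-sec} we work in an ultrapower, with an unbounded integer $N$. We write $I:=I_N$, and give the sets $I^d$ their Loeb probability measures. The standard part is denoted $\st$. Parameters other than $N$ are standard unless we say otherwise.

A \emph{limit nilsequence of degree $\leq k$} is a function $n\mapsto\st\Phi(g(n)\Lambda)$ on $I$. Here $H/\Lambda$ is a standard filtered nilmanifold of degree $\leq k$, the function $\Phi$ is standard and continuous, and $g\in{}^*\!\poly(\Z,H_\bullet)$. For $j\geq1$ let
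\[ \cT_j:=\{c/q+b/N^j:\ c\in{}^*\Z,\ q\in\N,\ b\in{}^*\R\text{ bounded}\}.\]
The quotient ${}^*\R/\cT_j$ is a vector space over $\Q$. It has infinite dimension, since it contains $\R/\Q$.\vspace{11pt}

\textsc{The model.} Fix $k\geq1$. Take non-commuting letters $\xi_{j,a}$, for $1\leq j\leq k$ and $a\in\N$, and give $\xi_{j,a}$ weight $j$. Let $\mathcal A_m$ be the free associative real algebra on the letters with $a\leq m$, modulo the words of weight greater than $k$. Let $\g=\bigoplus_{j=1}^k\g_j$ be the Lie algebra generated by these letters, graded by weight. Put $G=G_m:=\exp\g\subseteq\mathcal A_m$, with the filtration $G_{(j)}:=\exp\bigoplus_{i\geq j}\g_i$. We omit the index $m$ when it is fixed. Set
\[ \Gamma_m(q):=\{x\in G_m:\text{ all coefficients of }x-1\text{ lie in }q\Z\}.\]
The group $\Gamma(1)$ is discrete and contains $\exp(k!\,Y)$ for every iterated bracket $Y$ of letters. These brackets span $\g$, so $\Gamma(1)$ is a lattice. Each $\Gamma(q)$ is normal and of finite index in $\Gamma(1)$. Define
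\[ X_m:=[-1,1]\times\Z/m!\Z\times G_m/\Gamma_m(m!).\]
Setting the letters with $a=m+1$ equal to zero gives a map $X_{m+1}\to X_m$. Let $X$ be the inverse limit. It is a compact metrisable space, and we let $\mu$ be the limit of the natural product probability measures.

A \emph{frequency system} consists of a linear order on the letters, together with numbers $\theta_{j,a}\in{}^*\R$ such that, for each $j$, the $\theta_{j,a}$ are independent over $\Q$ modulo $\cT_j$. It determines polynomial sequences
\[ u_m(n):=\prod_{j\leq k,\ a\leq m}\exp(\theta_{j,a}n^j\xi_{j,a}),\]
the product being taken in the given order. It also determines a Loeb measurable map $\pi:I\to X$, with coordinates
\[ \pi_m(n):=\big(\st(n/N),\ n\bmod m!,\ \st(u_m(n)\Gamma_m(m!))\big).\]

\begin{lemma}[Universality]\label{universal}
Given countably many limit nilsequences of degree $\leq k$, there is a frequency system for which each of them has the form $F\circ\pi$ with $F\in C(X)$.
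\end{lemma}

\begin{proof}
For each $j$ choose representatives $\Theta_j$ of a basis of ${}^*\R/\cT_j$, and order the disjoint union of the $\Theta_j$ linearly. Consider one nilsequence, with data $H,\Lambda,g,\Phi$. We claim that
\begin{equation}\label{factor}
g(n)=\eps(n)\,v(n)\,\gamma(n),
\end{equation}
where the three sequences are finite products of the following kinds.
\begin{itemize}
\item The factors of $\eps$ are $\exp(b(n/N)^jY)$, with $b\in{}^*\R$ bounded.
\item The factors of $v$ are $\exp(\theta n^jZ_\theta)$, with $\theta\in\Theta_j$, in the chosen order.
\item The factors of $\gamma$ are $\exp(cn^jY)$, with $c\in{}^*\Z$.
\end{itemize}
In each factor $Y$ or $Z_\theta$ is a standard rational element of $\log H_{(j)}$. We allow $j=0$ in $\eps$ and $\gamma$.

We arrange \eqref{factor} modulo $H_{(d)}$ by induction on $d$, the case $d=1$ being trivial. If it holds modulo $H_{(d)}$, then $(\eps v\gamma)^{-1}g$ is a polynomial sequence with values in $H_{(d)}$. Its image in the vector group $H_{(d)}/H_{(d+1)}$ has vanishing differences of order $d+1$. It therefore equals $\sum_{j\leq d}\sum_i\delta_{j,i}n^jY_i$, where the $Y_i$ form a rational basis of $\log H_{(d)}$ modulo $\log H_{(d+1)}$. Expand each coefficient as a finite sum
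\[ \delta_{j,i}=\frac b{N^j}+\sum_{\theta\in\Theta_j}r_\theta\theta+\frac cq,\qquad r_\theta\in\Q,\]
with no middle term when $j=0$. Append $\exp(b(n/N)^jY_i)$ to $\eps$, add $r_\theta Y_i$ to $Z_\theta$, and append $\exp(cn^jY_i/q)$ to $\gamma$. These changes are allowed because $j\leq d$. Since $H_{(d)}$ is central modulo $H_{(d+1)}$, they give \eqref{factor} modulo $H_{(d+1)}$. This proves the claim.

All our nilsequences together use countably many elements of each $\Theta_j$. Enumerate these as $\theta_{j,1},\theta_{j,2},\dots$, adding further elements if necessary. By freeness, the assignment $\xi_{j,a}\mapsto Z_{\theta_{j,a}}$ defines rational homomorphisms $\sigma:G_m\to H$. For some $m_0$ and all $m\geq m_0$, they factor through $G_{m_0}$ and satisfy $\sigma(u_m(n))=v(n)$.

Let $\Lambda'$ be generated by $\Lambda$ and the elements $\exp Y$ occurring in $\gamma$. By (A4), $\Lambda$ contains a normal subgroup $\Lambda_0$ of $\Lambda'$ of finite index. For large $m$, the class of $\gamma(n)$ in $\Lambda'/\Lambda_0$ depends only on $\bar n:=n\bmod m!$. Let $\gamma_{\bar n}\in\Lambda'$ represent it. Logarithms of elements of $\Gamma_{m_0}(m!)$ have coefficients in $(m!/k!)\Z$. So, by (A4) again, $\sigma(\Gamma_m(m!))\subseteq\Lambda_0$ for large $m$.

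Let $\eps_0(y)$ be obtained from $\eps(n)$ by replacing $n/N$ with $y$ and each $b$ with $\st b$. Then
\[ F\big(y,\bar n,x\Gamma_m(m!)\big):=\Phi\big(\eps_0(y)\sigma(x)\gamma_{\bar n}\Lambda\big)\]
is well defined and continuous on $X_m$. By \eqref{factor}, our nilsequence is $F\circ\pi_m$.
\end{proof}

\begin{proposition}[Regularity lemma]\label{reg}
Let $f_1,\dots,f_r:I\to{}^*[0,1]$ be internal. There are a frequency system and Borel functions $F_1,\dots,F_r:X\to[0,1]$ such that each $\st f_c-F_c\circ\pi$ is orthogonal in $L^2(I)$ to all limit nilsequences of degree $\leq k$.
\end{proposition}

\begin{proof}
These nilsequences form a unital algebra of bounded functions, closed under conjugation. Its closure is therefore $L^2(\mathcal Z)$, where $\mathcal Z$ is the $\sigma$-algebra it generates. Each $\E(\st f_c\,|\,\mathcal Z)$ takes values in $[0,1]$ and is the almost everywhere limit of a sequence of limit nilsequences. Apply Lemma \ref{universal} to all of these. Then each conditional expectation agrees almost everywhere with a Borel function of $\pi$.
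\end{proof}

\section{A counting lemma and its symmetries}\label{count-sec}

Fix a frequency system and a system $\Psi$. Put
\begin{align*}
P&:=\{\bn\in I^D:\psi_i(\bn)\in I\text{ for all }i\},\\
\Sigma&:=\{\mathbf y\in[-1,1]^D:|\psi_i(\mathbf y)|\leq1\text{ for all }i\}.
\end{align*}
The set $P$ has positive Loeb measure. Let $\mu_\Psi$ be the law on $X^t$ of $(\pi(\psi_i(\bn)))_{i\in[t]}$, for $\bn$ chosen from $P$ by normalised Loeb measure.

Identify $\g^t$ with $\g\otimes\R^t$, so that $[Y\otimes v,Y'\otimes v']=[Y,Y']\otimes vv'$, with vectors multiplied coordinatewise. Polarisation gives $\Psi^{[i]}\Psi^{[j]}\subseteq\Psi^{[i+j]}$. Hence
\[ \g^\Psi:=\bigoplus_{j=1}^k\g_j\otimes\Psi^{[j]}\]
is a rational Lie subalgebra of $\g^t$. Put $G^\Psi:=\exp\g^\Psi$, filtered by weight, and $\Gamma^\Psi:=G^\Psi\cap\Gamma(m!)^t$. This is a graded version of the Leibman group of \cite{gt-reg}. Because we use the graded pieces $\g_j$, the spaces $\Psi^{[j]}$ need not be nested.

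\begin{proposition}[Counting lemma]\label{count}
The image of $\mu_\Psi$ in $X_m^t$ is the law of
\[ \big(\psi_i(\mathbf y),\ \psi_i(\bar\bn),\ x_i\Gamma(m!)\big)_{i\in[t]},\]
where $\mathbf y\in\Sigma$, $\bar\bn\in(\Z/m!\Z)^D$ and $(x_1,\dots,x_t)\Gamma^\Psi\in G^\Psi/\Gamma^\Psi$ are independent and uniformly distributed. In particular, taking $t=D=1$ and $\psi_1(n)=n$, the law of $\pi$ is $\mu$.
\end{proposition}

\begin{proof}
The sequence
\[ u^\Psi(\bn):=\big(u_m(\psi_i(\bn))\big)_{i\in[t]}=\prod_{j,a}\exp\big(\theta_{j,a}\,\xi_{j,a}\otimes\Psi(\bn)^j\big)\]
is a polynomial sequence in $G^\Psi$, because each factor is. We check the hypothesis of (A3). Let $\eta:G^\Psi\to\R$ be a continuous homomorphism with $\eta(\Gamma^\Psi)\subseteq\Z$. Its differential $d\eta$ is rational, and
\[ \eta(u^\Psi(\bn))=\sum_{j,a}\theta_{j,a}\,d\eta\big(\xi_{j,a}\otimes\Psi(\bn)^j\big).\]
The polynomial multiplying $\theta_{j,a}$ is homogeneous of degree $j$, with rational coefficients. Suppose that, for every $j$, all coefficients of degree $j$ in $\eta\circ u^\Psi$ lie in $\cT_j$. By independence of the frequencies, $d\eta$ then vanishes on every $\xi_{j,a}\otimes\Psi(\bn)^j$.

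These elements generate $\g^\Psi$. Indeed, if $Y$ is an iterated bracket of letters of total weight $j$, then $Y\otimes\Psi(\bn)^j$ is the corresponding bracket of such elements. Thus $\eta$ is trivial, and (A3) gives the result.
\end{proof}

\textsc{A random symmetry.} Now let $1\leq s<k$, and write $K=K_m$ for the subgroup $G_{(s+1)}$ of $G_m$. We want to average over the orbits of $K_m$ in $X_m$ for all $m$ at once, using a single probability space. Left translations from a bounded set will not suffice, because the lattices $\Gamma_m(m!)$ shrink. We therefore combine them with deck transformations.

Let $\mathcal W$ be the countable set of elements $k!\,Y$, where $Y$ is a non-zero iterated bracket of letters (possibly a single letter) of weight greater than $s$. For $z\in[0,1]^{\mathcal W}$ put
\[ h_m(z):=\exp\Big(\sum_{Y\in\mathcal W\cap\mathcal A_m}z_YY\Big)\in K_m.\]
Let $\Delta$ be the inverse limit of the finite groups
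\[ \Delta_m:=(K_m\cap\Gamma_m(1))/(K_m\cap\Gamma_m(m!)).\]
The maps $\Delta_{m+1}\to\Delta_m$ are surjective, since $G_m\subseteq G_{m+1}$. Give $\Omega:=[0,1]^{\mathcal W}\times\Delta$ the product of Lebesgue and Haar measure. For $\omega=(z,(\gamma_m)_m)\in\Omega$ define
\[ T_\omega\big(y,\bar n,x\Gamma_m(m!)\big):=\big(y,\ \bar n,\ h_m(z)\,x\,\gamma_m\Gamma_m(m!)\big).\]
This is well defined on $X_m$, because $\Gamma_m(m!)$ is normal in $\Gamma_m(1)$. The definitions for different $m$ are compatible. They give a map $T_\omega:X\to X$ which is jointly continuous in $\omega$ and the point.

\begin{lemma}[Invariance]\label{invariance}
Let $\cP$ be a partition of $[t]$ into $s$-balanced sets, and let $B(i)$ be the class of $i$. For any $(\omega_B)\in\Omega^{\cP}$, the map $T_{\omega_{B(1)}}\times\dots\times T_{\omega_{B(t)}}$ preserves $\mu_\Psi$. In particular each $T_\omega$ preserves $\mu$.
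\end{lemma}

\begin{proof}
It is enough to work in $X_m^t$. If $h\in K$ and $B$ is $s$-balanced, then $(\log h)\otimes1_B\in\g^\Psi$. So every element of $K^t$ which is constant on the classes of $\cP$ lies in $G^\Psi$. In the coordinates of Proposition \ref{count}, our map is therefore $\mathbf x\mapsto\mathbf h\mathbf x\boldsymbol\gamma$, with $\mathbf h\in G^\Psi$ and $\boldsymbol\gamma\in G^\Psi\cap\Gamma(1)^t$. The element $\boldsymbol\gamma$ normalises $\Gamma^\Psi$. Right multiplication by it commutes with left translations, and so preserves Haar measure on $G^\Psi/\Gamma^\Psi$. Left multiplication by $\mathbf h$ does too.
\end{proof}

\begin{lemma}[Averaging]\label{average}
Let $F$ be a bounded Borel function on $X$ such that $F\circ\pi$ is orthogonal to all limit nilsequences of degree $\leq s$. Then $\int_\Omega F(T_\omega x)\,d\omega=0$ for $\mu$-almost every $x$.
\end{lemma}

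\begin{proof}
Fix $m$ and $x\in G$. We first show that $x^{-1}h_m(z)x$ is Haar distributed in $K/(K\cap\Gamma(1))$. This element is $\exp\sum_Yz_YY'$, where $Y'=x^{-1}Yx$ equals $Y$ plus terms of higher weight. For $Y$ of weight $k$, the element $Y'=Y$ is central. Such $Y$ span $\g_k$ and exponentiate into $\Gamma(1)$. Their contribution is thus uniform on the torus $G_{(k)}/(G_{(k)}\cap\Gamma(1))$, and it is independent of the remaining terms. So the law in question is invariant under this torus, and it is Haar measure provided that its image modulo $G_{(k)}$ is. Repeating the argument for the weights $k-1,\dots,s+1$ proves the assertion.

The covering $K/(K\cap\Gamma(m!))\to K/(K\cap\Gamma(1))$ has deck group $\Delta_m$, in which $\gamma_m$ is uniform and independent of $z$. Hence $x^{-1}h_m(z)x\gamma_m$ is Haar distributed in the cover. Since $K$ is normal in $G$, the law of $h_m(z)x\gamma_m\Gamma(m!)$ is the $K$-invariant probability measure on the $K$-orbit of $x\Gamma(m!)$.

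Write $SF(x):=\int F(T_\omega x)\,d\omega$. By Lemma \ref{invariance}, $S$ is a contraction on $L^2(X)$. We have shown that its restriction to $L^2(X_m)$ is the conditional expectation onto the factor
\[ X_m':=[-1,1]\times\Z/m!\Z\times G/K\Gamma(m!).\]
These subspaces have dense union, so $S$ is self-adjoint.

If $\phi\in C(X_m)$, then $S\phi$ is a continuous function on $X_m'$. The last factor of $X_m'$ is a nilmanifold of degree $\leq s$. The first two coordinates of $\pi_m(n)$ can be recovered continuously from the linear phases $n/(4N)$ and $n/m!$ modulo $1$. As $s\geq1$, it follows that $(S\phi)\circ\pi$ is a limit nilsequence of degree $\leq s$. Therefore $\langle SF,\phi\rangle=\langle F,S\phi\rangle=0$. Such $\phi$ are dense in $L^2(X)$, so $SF=0$.
\end{proof}

\section{A fractional form of Rado's theorem}\label{frac-sec}

This section uses no nilsequences. Its purpose is to prove the following.

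\begin{proposition}[Fractional Rado theorem]\label{frac}
Let $\Omega$ be a probability space with $L^1(\Omega)$ separable, and let $\beta>0$. Let $\tau:I\to L^1(\Omega)$ be Loeb measurable, with $0\leq\tau(n)\leq1$ for all $n$ and $\int\tau(n)\geq\beta$ for almost all $n$. Let $\cP$ be the partition of $[t]$ into the level sets of a leading vector $\lambda$ of $\Psi$. Then the set of $\bn\in P$ satisfying
\begin{equation}\label{good}
\int_\Omega\ \prod_{i\in B}\tau(\psi_i(\bn))>0\qquad\text{for all }B\in\cP
\end{equation}
has positive Loeb measure.
\end{proposition}

One may think of $\tau(n)$ as a set of colours, of measure at least $\beta$, assigned to $n$. Separability allows us to approximate $\tau$ by a colouring with countably many colours. Rado's theorem fails for such colourings. However, one can still make each level of a Deuber configuration monochromatic.

\begin{lemma}[Monochromatic levels]\label{levels}
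Let $\chi:I\to\N$ be Loeb measurable, let $C,M\in\N$, and put $I':=\{x\in I:|x|\leq N/(CM)\}$. There are a set $E\subseteq(I')^M$ of positive Loeb measure and colours $\chi_{\ell,c}$ such that
\[ \chi(cx_\ell+c_{\ell+1}x_{\ell+1}+\dots+c_Mx_M)=\chi_{\ell,c}\]
for all $x\in E$, all $\ell\in[M]$, and all integers $c\neq0$ and $c_{\ell+1},\dots,c_M$ of magnitude at most $C$.
\end{lemma}

\begin{proof}
Keeping $I'$ fixed, we construct such a set $E_h\subseteq(I')^h$ in $h$ variables, for $h=1,\dots,M$. The tuple $(\chi(cx_1))_{0<|c|\leq C}$ takes countably many values, so it is constant on a set $E_1$ of positive measure.

Given $E_h$, we may pass to an internal subset of positive measure. Put $L:=C!$. By (A5), there are $\gg N^{h+1}$ pairs $(x,d)$ such that
\[ x+dv\in E_h\qquad\text{for all }v\in\Z^h\text{ with }\|v\|_\infty\leq CL.\]
For such a pair put $x_{h+1}:=Ld$. This lies in $I'$, since $x_1\pm Ld$ both do. The resulting points $(x,x_{h+1})$ form an internal set of positive measure.

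For $\ell\leq h$, the number $cx_\ell+\dots+c_{h+1}x_{h+1}$ is the value of the form $cx_\ell+\dots+c_hx_h$ at the point obtained from $x$ by adding $(c_{h+1}L/c)d$ to the $\ell$th coordinate. That point is in $E_h$, so the colour is $\chi_{\ell,c}$. Finally, pass to a subset $E_{h+1}$ of positive measure on which $(\chi(cx_{h+1}))_{0<|c|\leq C}$ is constant.
\end{proof}

Different levels may receive unrelated colours. To connect them we use the lower bound on $\int\tau(n)$.

\begin{proof}[Proof of Proposition \ref{frac}]
Let $\be_1,\dots,\be_D$ be a basis giving $\lambda$. Scaling it by a common integer, we may assume that it lies in $\Z^D$. Write $\lambda_B$ for the value of $\lambda$ on $B$. Let $C$ bound the coordinates of the $\be_a$ and all the $|\psi_i(\be_a)|$. Put
\[ \delta:=\tfrac12\beta^{tD},\qquad M:=\lceil D^2/\delta\rceil,\qquad\eps:=\delta^t/(2t).\]
Partition $L^1(\Omega)$ into countably many Borel sets of diameter at most $\eps$, and let $\chi(n)$ record the one containing $\tau(n)$. Take $E$ from Lemma \ref{levels}. After removing a null set, we may assume that $\int\tau(\lambda_Bx_\ell)\geq\beta$ for all $x\in E$ and all $B,\ell$.

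Fix $x\in E$. On $\Omega^{\cP}$ consider the functions
\[ R_\ell\big((\omega_B)_B\big):=\prod_{B\in\cP}\tau(\lambda_Bx_\ell)(\omega_B),\qquad\ell\in[M].\]
They take values in $[0,1]$ and have integral at least $\beta^t$. By Jensen's inequality,
\[ \E_{\ell_1,\dots,\ell_D\in[M]}\int R_{\ell_1}\cdots R_{\ell_D}=\int\big(\E_\ell R_\ell\big)^D\geq2\delta.\]
Tuples with a repeated index contribute at most $D^2/M\leq\delta$. So there are $\ell_1<\dots<\ell_D$ with $\int R_{\ell_1}\cdots R_{\ell_D}\geq\delta$. This integral is a product over $B$ of numbers in $[0,1]$, whence
\begin{equation}\label{meet}
\int_\Omega\ \prod_{a=1}^D\tau(\lambda_Bx_{\ell_a})\geq\delta\qquad\text{for all }B\in\cP.
\end{equation}

Put $\bn:=\sum_ax_{\ell_a}\be_a$, which lies in $P$. Let $i\in B$, and let $a(i)$ be the first $a$ with $\psi_i(\be_a)\neq0$. Then $\psi_i(\bn)$ is $\lambda_Bx_{\ell_{a(i)}}$ plus a combination of later variables with coefficients at most $C$. By the choice of $E$,
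\[ \|\tau(\psi_i(\bn))-\tau(\lambda_Bx_{\ell_{a(i)}})\|_{L^1}\leq\eps.\]
Together with \eqref{meet} and Jensen's inequality, this gives
\[ \int\prod_{i\in B}\tau(\psi_i(\bn))\geq\int\Big(\prod_{a=1}^D\tau(\lambda_Bx_{\ell_a})\Big)^t-t\eps\geq\frac{\delta^t}2.\]

Thus $E$ is covered by the preimages of the set \eqref{good} under the finitely many maps $x\mapsto\sum_ax_{\ell_a}\be_a$. Each of these maps has fibres of size $O(N^{M-D})$, so it pulls back null sets to null sets. Since $E$ is not null, neither is the set \eqref{good}.
\end{proof}

\section{Proof of sufficiency}\label{suff-sec}

We now show that (iii) implies (i), completing the proof of Theorem \ref{main}. Let $\cP$ be the partition into level sets given by (iii), and let $B(i)$ be the class of $i$. Every class of $\cQ$ lies in a class of $\cP$. Recall from the introduction that the forms are pairwise linearly independent.

Suppose that (i) fails for some $\alpha$ and $r$, and take an ultraproduct of counterexamples with $c\to0$. We obtain an unbounded $N$ and an internal set $A\subseteq I$ with $\|1_A-\alpha\|_{U^{s+1}(I)}$ infinitesimal. It has internal colour classes $A_1,\dots,A_r$, for which the $\cQ$-monochromatic copies form a null subset of $P$. In particular, for every choice of colours $(c_B)\in[r]^{\cP}$,
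\begin{equation}\label{none}
\st\,\E_{\bn\in P}\prod_{i=1}^t1_{A_{c_{B(i)}}}(\psi_i(\bn))=0.
\end{equation}

Put $k:=\max(t,s+1)$, and apply Proposition \ref{reg} to the functions $1_{A_c}$, obtaining $F_1,\dots,F_r$. Choose internal functions $f'_c:I\to{}^*[0,1]$ with $\st f'_c=F_c\circ\pi$ almost everywhere. By (A1), each $\|1_{A_c}-f'_c\|_{U^{k+1}(I)}$ is infinitesimal. By (A2), we may replace $1_{A_c}$ with $f'_c$ in \eqref{none}. The non-zero forms $\psi_i$ pull back null sets to null sets, so
\[ \int_{X^t}\prod_{i=1}^tF_{c_{B(i)}}(x_i)\,d\mu_\Psi=0.\]
The classes of $\cP$ are $s$-balanced. Lemma \ref{invariance} therefore gives
\begin{equation}\label{moved}
\int_{X^t}\prod_{i=1}^tF_{c_{B(i)}}(T_{\omega_{B(i)}}x_i)\,d\mu_\Psi=0
\end{equation}
for all $(c_B)\in[r]^{\cP}$ and all $(\omega_B)\in\Omega^{\cP}$.

Let $\Omega':=\Omega\times[r]$, with the uniform measure on $[r]$. Define $\tau:I\to L^1(\Omega')$ by
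\[ \tau(n)(\omega,c):=F_c(T_\omega\pi(n)).\]
The space $L^1(\Omega')$ is separable. By Fubini's theorem, the distance from $\tau(n)$ to any fixed element is a Borel function of $\pi(n)$. Hence $\tau$ is Loeb measurable. Averaging \eqref{moved} over all the $c_B$ and $\omega_B$, we find that
\begin{equation}\label{vanish}
\prod_{B\in\cP}\ \int_{\Omega'}\ \prod_{i\in B}\tau(\psi_i(\bn))=0\qquad\text{for almost every }\bn\in P.
\end{equation}

On the other hand, $1_A-\alpha$ is orthogonal to all limit nilsequences of degree $\leq s$, by (A1). By Proposition \ref{reg}, so is $(F_1+\dots+F_r-\alpha)\circ\pi$. Lemma \ref{average} now shows that $\int_{\Omega'}\tau(n)=\alpha/r$ for almost every $n$. So Proposition \ref{frac} applies with $\beta=\alpha/r$, and it contradicts \eqref{vanish}. \qed

\section{On cyclic groups of prime order}\label{cyclic-sec}

The construction of \S\ref{nec-sec} used divisibility by $p$, which has no meaning in $\Z/N\Z$. The criterion is nevertheless the same there.

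\begin{theorem}
The conditions of Theorem \ref{main} are also equivalent to statement \textup{(i)} with $I_N$ replaced by $\Z/N\Z$ and with $N$ prime.
\end{theorem}

\begin{proof}
Assume (i), and extend $A\subseteq\Z/N\Z$ and its colouring periodically to $I_N$. Split $I_N$ into boundedly many intervals of length at most $N/10$. On each, reduction modulo $N$ is a Freiman isomorphism, and the indicator of the image can be approximated in $L^1$ by a Fej\'er mean. Gowers norms of order at least two are invariant under multiplication by characters. It follows that the $U^{s+1}(I_N)$ norm of $1_A-\alpha$ tends to zero with its $U^{s+1}(\Z/N\Z)$ norm. Each element of $(\Z/N\Z)^D$ has at most $3^D$ lifts to $I_N^D$, so the cyclic statement follows.

For the converse we need a substitute for Lemma \ref{digit}. Given a partition $\cP$ of $[t]$, let $V_{\cP}$ be the space of $\be\in\Q^D$ such that $\Psi(\be)$ is constant on each class. Let $S_{\cP}$ be the set of $i$ such that $\psi_i$ vanishes on $V_{\cP}$; it is a union of classes. Choose $q\in\N$ such that, for every $\cP$ and every $i\in S_{\cP}$, the form $q\psi_i$ is an integer combination of differences $\psi_a-\psi_b$ with $a,b$ in a common class.

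Write $\langle x\rangle$ for the representative of $x$ in $(-N/2,N/2)$. For a small $\delta>0$ and a large prime $p$, both depending only on $\Psi$, colour each $x\neq0$ by
\[ \chi(x):=\big(\lfloor\langle x\rangle/(\delta N)\rfloor,\ \chi_p(\langle qx\rangle)\big).\]
Suppose that $\bn\in(\Z/N\Z)^D$ has all $\psi_i(\bn)\neq0$, and let $\cP$ be the partition given by their colours. For $i\in S_{\cP}$, the non-zero integers $\langle q\psi_i(\bn)\rangle$ are $O(\delta N)$. A fixed integer basis of the relations among these forms holds for them modulo $N$, and therefore exactly. So they equal $\psi_i(\be)$ for some $\be\in\Q^D$.

Lemma \ref{digit} now gives a basis whose leading vector, for the subsystem indexed by $S_{\cP}$, is constant on classes. Precede this basis by a vector of $V_{\cP}$ at which all the other forms are non-zero, and discard any vector which depends on earlier ones. This produces a leading vector of $\Psi$ which is constant on the classes of $\cP$.

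Define $A\subseteq\Z/N\Z$ by \eqref{the-set}, with $\chi$ in place of $\chi_p$ and with $\theta_{j,a}:=b_{j,a}/N$, where the $b_{j,a}$ are distinct powers of $\lfloor\log N\rfloor$. No fixed non-trivial integer combination of the $b_{j,a}$ vanishes modulo $N$ when $N$ is large. Up to a set of arbitrarily small density, each colour class is a disjoint union of boundedly many intersections of two progressions in $\Z/N\Z$. Each such intersection is approximable in $L^1$ by a product of two Fej\'er means. The proof of Lemma \ref{is-uniform} thus applies, with Weyl's inequality in place of Weyl's theorem. It shows that $\|1_A-\alpha\|_{U^{s+1}(\Z/N\Z)}\to0$ for a fixed $\alpha>0$. As in \S\ref{nec-sec}, a $\cQ$-monochromatic copy in $A$ yields (iii).
\end{proof}

\appendix
\section{Results quoted from the literature}\label{app}

We use two basic properties of Loeb measure \cite{loeb}. Measurable sets are approximable from within by internal sets. Also, a measurable function with values in $[0,1]$ is almost everywhere the standard part of an internal function with values in ${}^*[0,1]$. We also use the fact that polynomial sequences form a group \cite[Theorem 1.6]{gt-reg}. The other results we need are listed below, the first three in ultralimit form.\vspace{7pt}

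(A1) \textsc{The inverse theorem and its converse} (\cite{gtz}; \cite[Appendix G]{gtz4}). \emph{Let $k\geq1$, and let $f$ be a bounded internal function on $I$. Then $\|f\|_{U^{k+1}(I)}$ is infinitesimal if and only if $\st f$ is orthogonal to every limit nilsequence of degree $\leq k$.}\vspace{7pt}

(A2) \textsc{The generalised von Neumann theorem} (\cite[\S7]{gt-lin}; see also \cite[Theorem 4.1]{gt-reg}). \emph{Let $\psi_1,\dots,\psi_t$ be pairwise linearly independent and let $k\geq t$. Let $f_1,\dots,f_t$ be bounded internal functions supported on $I$, one of which has infinitesimal $U^{k+1}(I)$ norm. Then $\E_{\bn\in I^D}\prod_if_i(\psi_i(\bn))$ is infinitesimal.}\vspace{7pt}

(A3) \textsc{Equidistribution} (\cite[Theorem 8.6]{gt-orb} with equal side lengths, in the form \cite[Theorem 3.6]{gt-reg}). \emph{Let $H/\Lambda$ be a standard filtered nilmanifold and let $g\in{}^*\!\poly(\Z^D,H_\bullet)$. Suppose that, for every non-trivial continuous homomorphism $\eta:H\to\R$ with $\eta(\Lambda)\subseteq\Z$, some monomial of some degree $j\geq1$ in $\eta\circ g$ has its coefficient outside $\cT_j$. Then, for each $q\in\N$, the map}
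\[ \bn\mapsto\big(\st(\bn/N),\ \bn\bmod q,\ \st(g(\bn)\Lambda)\big)\]
\emph{sends Loeb measure on $I^D$ to the product of the uniform measures on $[-1,1]^D$, $(\Z/q\Z)^D$ and $H/\Lambda$.}

The cited statements use coefficients in the binomial basis. A monomial coefficient of degree $j$ is a rational combination of those of degree at least $j$, which gives the form above.\vspace{7pt}

(A4) \textsc{Lattices} (\cite[Chapter 5]{cg}; \cite[Chapter II]{rag}). \emph{Let $H$ be a connected, simply connected nilpotent Lie group. A discrete subgroup whose logarithms span the Lie algebra is a lattice. If $\Lambda$ is a lattice and $\mathfrak h_\Q:=\operatorname{span}_\Q\log\Lambda$, then $\log\Lambda$ contains an additive subgroup of full rank in $\mathfrak h_\Q$. Adjoining finitely many elements of $\exp\mathfrak h_\Q$ to $\Lambda$ gives a group in which $\Lambda$ has finite index. A connected subgroup with rational Lie algebra meets $\Lambda$ in a lattice.}\vspace{7pt}

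(A5) \textsc{The multidimensional Szemer\'edi theorem} (\cite{fk}, with the averaging argument of Varnavides \cite{var}). \emph{For every finite $S\subseteq\Z^h$ and $\delta>0$ there is $c>0$ such that, for all large $N$, every $E\subseteq I_N^h$ with $|E|\geq\delta N^h$ admits at least $cN^{h+1}$ pairs $(x,d)\in\Z^h\times\Z$ with $x+dS\subseteq E$.}

\end{document}
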